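\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin},1}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{The Bienvenu--Geroldinger problem for cancellative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a cancellative monoid, commutative or not, and let $\Pf(H)$ be the monoid of finite subsets of $H$ containing the identity, under setwise multiplication. We determine all monoids $K$ such that $\Pf(H) \cong \Pf(K)$, and we describe the isomorphisms.

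If $|H| \ne 2$, then $K$ is cancellative. If, in addition, $H$ has a non-trivial unit and is not the Klein four-group, then every isomorphism $\Pf(H) \to \Pf(K)$ is induced by an isomorphism $H \to K$. If $H$ has no non-trivial unit, then neither does $K$, and the isomorphisms $\Pf(H) \to \Pf(K)$ correspond bijectively to the isomorphisms between certain canonical central localizations of $H$ and $K$. This extends the known results for Puiseux monoids, commutative cancellative monoids, and groups, and it proves a conjecture of Peng and Deng.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a monoid, written multiplicatively and with identity $1$ (see \cite{Ho95} for the basic notions). We write $H^\times$ for its group of units, and call $H$ \evid{reduced} if $H^\times = \{1\}$ and \evid{cancellative} if each of $ax = ay$ and $xa = ya$ implies $x = y$. The \evid{reduced finitary power monoid} $\Pf(H)$ consists of the finite subsets of $H$ that contain $1$, with the product
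$$
XY := \{xy \colon x \in X,\ y \in Y\}.
$$
These monoids were introduced by Fan and Tringali \cite{FT18} for the purposes of factorization theory, and they are surveyed in \cite{Tr26}. In analogy with the isomorphism problem of Tamura and Shafer \cite{TS67}, one asks how much of $H$ can be recovered from $\Pf(H)$.

Bienvenu and Geroldinger \cite[Conjecture 4.7]{BG25} conjectured that $\Pf$ distinguishes numerical monoids. Tringali and Yan \cite{TY25a} confirmed this by showing that two \evid{Puiseux monoids} (submonoids of $(\mathbb Q_{\ge 0}, +)$) with isomorphic reduced finitary power monoids are isomorphic, and they raised the same question for cancellative monoids. Rago found a counterexample \cite{Ra26a} and then solved the problem for pairs of \emph{commutative} cancellative monoids \cite{Ra26b}. For pairs of \emph{groups} the answer is positive, by Tringali and Yan \cite{TY26} in the torsion case and by Peng et al.\ \cite{PJL26} in general.

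The finer problem of finding all isomorphisms has been solved for $(\mathbb N, +)$ \cite{BLPS84, TY25b}, for the other numerical monoids \cite{BT26}, for finite abelian groups \cite{Ra25}, for infinite abelian groups and commutative cancellative monoids with a unit of infinite order \cite{PD26}, and for groups \cite{PJL26}. Here we solve both problems when $H$ is any cancellative monoid and no assumption is made on the second monoid. We begin with two ways of producing isomorphisms. The second adapts Rago's construction and his notion of pseudo-unit \cite{Ra26a, Ra26b} to the non-commutative setting.

\begin{remark}\label{rem:hull}
Each isomorphism $g \colon H \to K$ gives an isomorphism $X \mapsto g(X)$ from $\Pf(H)$ to $\Pf(K)$, which we say is \evid{induced} by $g$.

Now let $H$ be reduced and cancellative. Call $a \in H$ a \evid{pseudo-unit} if $a$ is central and every $b \in H \setminus aH$ is a central element dividing $a$, and let $V = V_H$ be the set of pseudo-units. Then $V$ is a submonoid. Indeed, if $a, b \in V$ and $d \notin abH$, then either $d \notin aH$, or $d = ac$ with $c \notin bH$; either way, $d$ is a central divisor of $ab$. Moreover,
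\begin{equation}\label{eq:divisors}
\text{if } bc \in V \text{ and } b \text{ is central, then } b, c \in V.
\end{equation}
In fact, $c$ is central by cancellativity. If $d \notin cH$, then $bd \notin bcH$, so $bd$ is a central divisor of $bc$, and $d$ is a central divisor of $c$. Thus $c \in V$, and $b \in V$ by symmetry.

We define the \evid{hull} of $H$ as the monoid of fractions $\wh H := \{ba^{-1} \colon b \in H,\ a \in V\} \supseteq H$. If $a \in V$ and $b \in H \setminus aH$, then $a = bc$ with $c \in V$ by \eqref{eq:divisors}, so that $ba^{-1} = c^{-1}$. Consequently,
$$
\wh H = H \cup V^{-1}, \qquad \wh H^\times = V \cup V^{-1}, \qquad H \cap \wh H^\times = V.
$$
So the units of $\wh H$ form a central subgroup, totally ordered with positive cone $V$, and all non-units of $\wh H$ lie in $H$. It follows that, for a finite set $X \subseteq \wh H$ containing $1$, there is exactly one $u \in \wh H^\times$ with $u^{-1}X \in \Pf(H)$, namely the least unit in $X$. Put $\mathsf n_H(X) := u^{-1}X$. By uniqueness and centrality, $\mathsf n_H(XY) = \mathsf n_H(X)\, \mathsf n_H(Y)$.

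If $K$ is also reduced and cancellative and $\phi \colon \wh H \to \wh K$ is an isomorphism, we thus get a homomorphism
$$
\phi_\ast \colon \Pf(H) \to \Pf(K) \colon X \mapsto \mathsf n_K(\phi(X)).
$$
Again by uniqueness, $\phi \mapsto \phi_\ast$ respects compositions and identity maps. Hence $\phi_\ast$ is an isomorphism.
\end{remark}

\begin{examples}\label{exa}
(1) The hull of $(\mathbb N, +)$ is $\mathbb Z$. For $\phi(x) = -x$, the map $\phi_\ast$ is the automorphism $X \mapsto \max X - X$ of \cite{BLPS84, TY25b}.

(2) Let $F$ be the free monoid on two letters, $V_1$ the lexicographic positive cone of $\mathbb Z^2$, and $V_2 := \{(m,n) \in \mathbb Z^2 \colon m + n\sqrt 2 \ge 0\}$. The submonoid
$$
H_i := (V_i \times \{1\}) \cup (\mathbb Z^2 \times (F \setminus \{1\}))
$$
of $\mathbb Z^2 \times F$ has centre $V_i \times \{1\}$ and hull $\mathbb Z^2 \times F$. So $\Pf(H_1) \cong \Pf(H_2)$. But $H_1 \not\cong H_2$, since $V_1$ has an irreducible element and $V_2$ has none.

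(3) Two small groups are exceptional. The group of order $2$ and the idempotent monoid of order $2$ have isomorphic reduced finitary power monoids \cite[Examples 1.2]{TY25a}. For the Klein four-group $H$, we have $\Aut(\Pf(H)) \cong S_3 \times S_3$ \cite[Example 2]{Ra25}, whereas $\Aut(H) \cong S_3$.
\end{examples}

Our main result (Theorem \ref{thm:main}) says that, apart from these two groups, Remark \ref{rem:hull} accounts for everything. That is, let $H$ be any other cancellative monoid, $K$ an arbitrary monoid, and $f \colon \Pf(H) \to \Pf(K)$ an isomorphism. Then $K$ is cancellative; if $H$ is not reduced, $f$ is induced by an isomorphism $H \to K$; and if $H$ is reduced, then so is $K$, and $f = \phi_\ast$ for a unique isomorphism $\phi \colon \wh H \to \wh K$.

This settles the isomorphism problem as soon as one of the two monoids is cancellative (Corollary \ref{cor:iso}). It also gives the automorphism group of $\Pf(H)$ (Corollary \ref{cor:aut}), which goes beyond the earlier results even for commutative $H$ and proves the conjecture at the end of \cite{PD26}. If infinite subsets are allowed, then pairs as in Example \ref{exa}(2) disappear (Corollary \ref{cor:large}). We do not treat the case in which neither monoid is cancellative, where there are counterexamples of a different kind in every cardinality $\ge 3$ \cite[Examples 1.2]{TY25a}.

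\section{The proof}

We abbreviate $\{1, x\}$ to $[x]$. The \evid{order} of $x$ is the size of the submonoid it generates. We use freely that, in a cancellative monoid, elements of finite order are units, and a product is a unit only if its factors are. The only external result needed for the main theorem is the following.

\begin{theorem}[Tringali and Yan {\cite[Corollary 3.3]{TY26}}]\label{thm:pullback}
Let $H$ and $K$ be arbitrary monoids and $f \colon \Pf(H) \to \Pf(K)$ an isomorphism. There is a unique bijection $g \colon H \to K$, the \evid{pullback} of $f$, such that $f([x]) = [g(x)]$ for all $x \in H$.
\end{theorem}

From here through Lemma \ref{lem:phi}, $H$ is a cancellative monoid with $|H| \ge 3$, $K$ is a monoid, and $f \colon \Pf(H) \to \Pf(K)$ is an isomorphism with pullback $g$. We write $x'$ for $g(x)$.

The order of $x$ is the number of distinct sets $[x]^n$ with $n \ge 0$, so $x$ and $x'$ have the same order. If this order is infinite, then applying $f$ to $[x]^{n-1}[x^n] = [x]^{2n-1}$ shows that $(x^n)'$ is a power of $x'$, and comparing the largest exponents gives
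\begin{equation}\label{eq:powers}
(x^n)' = (x')^n, \qquad \text{for all } n \ge 1.
\end{equation}
(Cf.\ \cite[Propositions 4.1 and 4.3]{TY26}.) To show that $K$ is cancellative, we study in an arbitrary monoid an equation used by Rago in \cite[Lemma 4]{Ra26b}.

\begin{lemma}\label{lem:count}
Let $s \in K$ and $Z \in \Pf(K)$. For infinitely many $n$, the equation $[s^n]Y = [s^n]^3 Z$ has at most $2^{|sZ|}$ solutions $Y \in \Pf(K)$.
\end{lemma}

\begin{proof}
Call $z \in Z$ \emph{free} if $z, sz, s^2z, \dots$ are pairwise distinct. For infinitely many $n$, the element $\sigma := s^n$ has the following properties, for all $z, w \in Z$ and $i, j \ge 0$:
\begin{enumerate}[label=(\alph*)]
\item if $z$ is not free, then $\sigma^2 z = \sigma z$;
\item if $z$ is free and $\sigma^i z = \sigma^j w$, then $i = j$ and $\sigma z = \sigma w$.
\end{enumerate}
Indeed, (a) holds for all large common multiples $n$ of the eventual periods. For (b), fix one relation $s^k z = s^l w$ for each pair $(z,w)$ that admits one, and take $n$ larger than all these $k$ and $l$. Then $\sigma^i z = \sigma^j w$ gives $s^{in+l}z = s^{jn+k}z$. For free $z$, this forces $i = j$ and $k = l$, and hence $\sigma z = \sigma w$.

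Put $B := [\sigma]^3 Z$ and suppose $Y \cup \sigma Y = B$. By (a), an element of $B \setminus \sigma Z$ either lies in $Z \setminus \sigma Z$ or has the form $\sigma^2 z$ or $\sigma^3 z$ with $z$ free. By (a) and (b), $Z \setminus \sigma Z$ is disjoint from $\sigma B$, and so it is contained in $Y$. If $z$ is free, then $\sigma^4 z \notin B$ and hence $\sigma^3 z \notin Y$. Therefore $\sigma^3 z = \sigma y$ for some $y \in Y \subseteq B$, and (b) gives $y = \sigma^2 z$. Thus $Y \setminus \sigma Z$ is the same for all solutions $Y$. Since $|\sigma Z| \le |sZ|$, the bound follows.
\end{proof}

For $K$ assumed cancellative, the equality $|f(X)| = |X|$ below is due to Rago \cite[Lemma 4]{Ra26b} and to Bhowmik and Tringali \cite[Proposition 2.4]{BT26}. In the commutative case, \eqref{eq:corr} is \cite[Lemma 5]{Ra26b}.

\begin{lemma}\label{lem:canc}
The monoid $K$ is cancellative. If $H$ has an element of infinite order, then for all $X \in \Pf(H)$ and $x \in H$ we have $|f(X)| = |X|$ and
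\begin{equation}\label{eq:corr}
|X \cap xX| = |f(X) \cap x'f(X)|, \qquad |X \cap Xx| = |f(X) \cap f(X)x'|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $K$ has an idempotent $e \ne 1$, say $e = i'$. Then $i$ has order $2$, so $i^2 = 1$. Pick $x \in H \setminus [i]$. The equation $[i]Y = [i][x]$ has six solutions, namely the subsets of $\{1, i, x, ix\}$ that contain $1$ and meet $\{x, ix\}$. On the other hand, a solution of $[e]Y = [e][x']$ is contained in $\{1, e, x', ex'\}$. It also contains $x'$; otherwise $x' \in eY$, whence $ex' = x'$, $Y \subseteq [e]$, and $x' = e$. So there are at most four solutions, a contradiction. Since an element of finite order has an idempotent positive power, all elements of finite order in $K$ are units.

Next, let $s = t' \in K$ have infinite order and let $X \in \Pf(H)$. For large $n$, the sets $X$, $t^nX$, and $t^{2n}X$ are pairwise disjoint, so the sets $X \cup S \cup t^{2n}X$ with $S \subseteq t^nX$ are $2^{|X|}$ distinct solutions of $[t^n]Y = [t^n]^3X$. By \eqref{eq:powers} and Lemma \ref{lem:count}, we obtain
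\begin{equation}\label{eq:ineq}
|X| \le |s f(X)|.
\end{equation}
If $sb = sc$ with $b \ne c$, then $Z := \{1, b, c\}$ satisfies $|f^{-1}(Z)| \le |sZ| < |Z| \le 3$, contrary to Theorem \ref{thm:pullback}. So $s$ can be cancelled on the left and, by passing to the opposite monoids, on the right. Thus $K$ is cancellative.

If $H$ has an element of infinite order, then \eqref{eq:ineq} gives $|X| \le |f(X)|$, and the same argument now applies to $f^{-1}$. Finally, \eqref{eq:corr} follows from $|X \cap xX| = 2|X| - |[x]X|$ and its mirror image.
\end{proof}

From now on, $H$ and $K$ play symmetric roles. The next three lemmas deal with the case in which $H$ is not reduced. We first exploit the fact, also used in \cite{PD26, PJL26}, that a unit $u$ lies in $X$ exactly when the translate of $X$ by $u^{-1}$ contains $1$.

\begin{lemma}\label{lem:units}
Assume $H$ is infinite. Then $g(H^\times) = K^\times$, and for every $X \in \Pf(H)$ we have $f(X) \cap K^\times = g(X \cap H^\times)$ and
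\begin{equation}\label{eq:translate}
f(Xu^{-1})\,u' = f(X), \qquad \text{for each } u \in X \cap H^\times.
\end{equation}
\end{lemma}

\begin{proof}
Fix a unit $u \ne 1$. For $t \in H \setminus [u^{-1}]$, put $A_t := \{1, u^{-1}, t\}$ and $B_t := uA_t = \{1, u, ut\}$. Say that a sequence of non-empty subsets of $K$ \emph{escapes} if each finite set meets only finitely many of its terms. We claim that there are $t_1, t_2, \ldots \in H$ and $S, T \in \Pf(K)$ such that
$$
f(A_{t_n}) = S \cup S_n, \qquad f(B_{t_n}) = T \cup T_n, \qquad \min(|S|, |S_n|) = \min(|T|, |T_n|) = 1,
$$
where $(S_n)$ and $(T_n)$ escape.

If $u$ has infinite order, then the sets $f(A_t)$ are pairwise distinct $3$-element sets by Lemma \ref{lem:canc}. Along a suitable sequence of distinct $t_n$, each of their two non-identity elements is either constant or never repeated, and they are not both constant. A further subsequence does the same for $f(B_t)$, and the claim follows.

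If $u$ has finite order $m$, consider the groups $E := [u]^{m-1}$ and $E' := [u']^{m-1} = f(E)$, and take $t \notin E$. Then $EA_t = E[t] \ne E$. So $t' \notin E'$, and $f(A_t)$ is the union of a non-empty subset of $E'$ and a non-empty subset of $E't'$. If both had two or more elements, then $[u']^{m-2}f(A_t) = E'[t']$, which is impossible because $[u]^{m-2}A_t \ne E[t]$. The same holds for $B_t$. As $E'$ has finitely many subsets, the claim follows again.

Now let $u \in X \in \Pf(H)$ and $Y := Xu^{-1} \in \Pf(H)$. Since $YB_t = XA_t$, we have $f(Y)(T \cup T_n) = f(X)(S \cup S_n)$. By cancellativity, the sequences $f(Y)T_n$ and $f(X)S_n$ escape. Hence
\begin{equation}\label{eq:split}
f(Y)T = f(X)S \qquad \text{and} \qquad f(Y)T_n = f(X)S_n \quad \text{for all large } n.
\end{equation}
First take $X = \{1, u, c\}$ with $c \notin \{1, u, u^2\}$, so that $X \ne Y$. If $S = \{1\}$, then $f(X) = f(Y)T \supsetneq f(Y)$. Thus $T \ne \{1\}$ and $|T_n| = 1$, which leads to the contradiction $|f(Y)| = |f(X)S_n| \ge |f(X)|$. So $S \ne \{1\}$, and likewise $T \ne \{1\}$. Therefore $S_n = \{p_n\}$ and $T_n = \{q_n\}$ are singletons, and $p_n \ne q_n$ for large $n$ since $f(X) \ne f(Y)$.

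Next take $X = [u]$ and put $v := (u^{-1})'$. Then \eqref{eq:split} reads $\{q_n, vq_n\} = \{p_n, u'p_n\}$, so $q_n = u'p_n$ and $p_n = vq_n$ for large $n$. In particular, $u'$ is a unit. For an arbitrary $X$ containing $u$, cancelling $p_n$ in \eqref{eq:split} now yields \eqref{eq:translate}, and hence $u' \in f(X)$. The reverse inclusions follow by considering $f^{-1}$.
\end{proof}

\begin{lemma}\label{lem:nonreduced}
If $H$ is infinite and not reduced, then $f(X) = g(X)$ for all $X \in \Pf(H)$.
\end{lemma}

\begin{proof}
Put $U := H^\times$. By Lemma \ref{lem:units}, we may assume $U \ne H$, so that $H$ has an element of infinite order and all of Lemma \ref{lem:canc} applies. Fix $e \in U \setminus \{1\}$ and put $C := \{1, e, e^{-1}\}$. We first show that
\begin{equation}\label{eq:good}
f(Z) = g(Z), \qquad \text{whenever } C \subseteq Z \in \Pf(H).
\end{equation}

Let $Y := Ze \supseteq \{1, e, e^2\}$, $Y_0 := Y \setminus \{e\}$, and $W := f^{-1}(f(Y) \cup f(Y_0))$. For $z \in Z$, the set $A_z := \{1, e, z\}$ satisfies $A_ze \subseteq Y \subseteq A_zY_0$, and so $A_zY_0 = A_zY$. Since products distribute over unions, $f(A_z)f(W) = f(A_z)f(Y)$, that is, $A_zW = A_zY$. In addition, $W \cap U = Y \cap U$ by Lemma \ref{lem:units}.

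Suppose there is $w \in W \setminus Y$. For each $z \in Z$, we have $zw \in Y \cup eY \cup zY$ and $zw \notin zY$. So $Zw \subseteq UZe$, and by induction all powers of $c := we^{-1}$ lie in $UZ$. As $Z$ is finite, $c^j \in Uc^i$ for some $i < j$. Then $c^{j-i} \in U$, so $w$ is a unit, contradicting $W \cap U = Y \cap U$. Hence $W \subseteq Y$ and $|f(Y) \cup f(Y_0)| = |W| \le |f(Y)|$, which means that $f(Y_0) \subseteq f(Y)$. By Lemmas \ref{lem:canc} and \ref{lem:units}, it follows that $f(Y_0) = f(Y) \setminus \{e'\}$.

Let $x \in H \setminus U$. Since $e \notin xY$, the difference $|Y \cap xY| - |Y_0 \cap xY_0|$ is $1$ if $xe \in Y$ and $0$ otherwise. The analogous statement holds in $K$, so \eqref{eq:corr} shows that $xe \in Y$ if and only if $x'e' \in f(Y)$. But $f(Y) = f(Z)e'$ by \eqref{eq:translate}. Thus $x \in Z$ if and only if $x' \in f(Z)$. Together with Lemma \ref{lem:units}, this proves \eqref{eq:good}.

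Now let $X \in \Pf(H)$ and $t \in H$. Applying \eqref{eq:good} to $C$, $CX$, $C \cup \{t\}$, and $(C \cup \{t\})X$, we find
$$
g(CX) \cup g(tX) = (g(C) \cup \{t'\})f(X) = g(CX) \cup t'f(X).
$$
For all but finitely many $t$, both $g(tX)$ and $t'f(X)$ are disjoint from $g(CX)$, and so $g(tX) = t'f(X)$. The case $X = [x]$ shows that, for each $x \in H$, we have $(tx)' = t'x'$ for all but finitely many $t$. Since $H$ is infinite, some $t$ satisfies $t'f(X) = g(tX) = t'g(X)$, and we can cancel $t'$.
\end{proof}

The next lemma is known \cite[Theorem 3.1]{PJL26}, and we include a short proof for completeness. Its first paragraph follows \cite[Lemmas 4.2 and 4.3]{PJL26}, which build on \cite{Ra25}.

\begin{lemma}\label{lem:finite}
If $H$ is finite and is not the Klein four-group, then $f(X) = g(X)$ for all $X \in \Pf(H)$.
\end{lemma}

\begin{proof}
Both $H$ and $K$ are groups, and $f(H) = K$ because these are the absorbing elements. The sets $H \setminus \{c\}$ with $c \ne 1$ are exactly the sets $X \ne H$ such that $[z]X = H$ for all $z \ne 1$. So there is a bijection $h \colon H \to K$ with $h(1) = 1$ and $f(H \setminus \{c\}) = K \setminus \{h(c)\}$ for $c \ne 1$. Call $X$ \emph{aperiodic} if $[z]X \ne X$ for all $z \ne 1$, a property preserved by $f$. For such an $X$, we have $c \notin X$ if and only if $XY = H \setminus \{c\}$ for some $Y \in \Pf(H)$. Indeed, ``if'' is clear; and for $Y := H \setminus X^{-1}c$, an element $d$ is outside $XY$ exactly when $X^{-1}d = X^{-1}c$, that is, when $d = c$. Hence $f(X) = h(X)$ for aperiodic $X$.

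If $x^2 \ne 1$, then $[x]$ is aperiodic and $h(x) = x'$. Suppose $x$ has order $2$ and $h(x) \ne x'$. For each $a \notin [x]$, the set $\{1, x, a\}$ is aperiodic, as it is not a subgroup of order $3$. Since $[x]\{1, x, a\} = [x][a]$, we get $h(x) \in \{a', x'a'\}$. This leaves at most two choices for $a$, so $H$ is cyclic of order $4$. Then the bijections $g$ and $h$ differ only at $x$, which is absurd. Thus $h = g$.

Finally, given $a \in X \in \Pf(H)$, choose $X_0 \in \Pf(H)$ minimal such that $a \in X_0$ and $X = AX_0$ for some $A \in \Pf(H)$. If $zX_0 = X_0$ with $z \ne 1$, then $X_0 = [z](X_0 \setminus \{b\})$ for every $b \in X_0$. By minimality, $X_0$ is therefore aperiodic or equal to $[a]$, and so $a' \in f(X_0) \subseteq f(X)$. Hence $g(X) \subseteq f(X)$. As $g$ preserves orders, $K$ is not the Klein four-group either, and equality follows by symmetry.
\end{proof}

In Lemmas \ref{lem:reconstruct}--\ref{lem:phi}, we assume that $H$ is reduced. Then all of its non-identity elements have infinite order, and $K$ is reduced by Lemma \ref{lem:units}. In either monoid, write $u \prec v$ if $v = zu$ for some $z \ne 1$. This is a strict partial order with least element $1$. We call such a pair $(u,v)$ an \evid{edge}, and the unique $z$ its \evid{label}. A \evid{triangle of type} $(x,y)$ is a chain $u \prec yu \prec xyu$; its three edges have labels $x$, $y$, and $xy$. For $x, y \ne 1$, the numbers
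$$
\nu_X(x) := |X \cap xX| \qquad \text{and} \qquad \tau_X(x,y) := |X \cap xX \cap xyX|
$$
count the edges with label $x$ and the triangles of type $(x,y)$ in $X$.

\begin{lemma}\label{lem:reconstruct}
If $X, Y \in \Pf(H)$ satisfy $\nu_X = \nu_Y$ and $\tau_X = \tau_Y$, then $X = Y$.
\end{lemma}

\begin{proof}
Let $D$ be the set of all $v \in X \cap Y$ such that $X$ and $Y$ contain the same elements $u \prec v$. Note that $1 \in D$, and suppose that $R := (X \cup Y) \setminus D$ is non-empty. The sets $X$ and $Y$ have the same edges and triangles with top vertex in $D$. So they have equally many edges of each label, and triangles of each type, with top vertex in $R$.

Choose $z \in R$ with $zH$ minimal, so that $zu \notin R$ for every $u \ne 1$. The only edge with label $z$ and top vertex in $R$ is $(1, z)$, and hence $z \in X \cap Y$. If $z = xy$ with $x, y \ne 1$, the only triangle of type $(x,y)$ with top vertex in $R$ is $1 \prec y \prec z$, and hence $y \in X$ if and only if $y \in Y$. Thus $z \in D$, a contradiction.
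\end{proof}

\begin{lemma}\label{lem:theta}
For $x, y \in H \setminus \{1\}$, there is a unique pair $\theta(x,y) = (a,b)$ of elements of $K \setminus \{1\}$ with $f(\{1, x, xy\}) = \{1, a, ab\}$. The list $a, b, ab$ is a permutation of $x', y', (xy)'$, and
$$
\tau_{f(X)}(a,b) = \tau_X(x,y), \qquad \text{for all } X \in \Pf(H).
$$
\end{lemma}

\begin{proof}
For a $3$-element set $A \in \Pf(H)$, the sum $\sum_{z \ne 1} |A \cap Az|$ counts the pairs of distinct $u, v \in A$ with $v \in uH$. So it equals $3$ exactly when $A = \{1, x, xy\}$ for some $x, y \ne 1$. In that case $x$ and $y$ are unique, and for $z \ne 1$ the number $|A \cap Az|$ is the multiplicity of $z$ in the list $x, y, xy$. The same is true in $K$, so Lemma \ref{lem:canc} gives all but the last assertion. For that, inclusion--exclusion yields
$$
\tau_X(x,y) = |\{1, x, xy\}X| - 3|X| + \nu_X(x) + \nu_X(y) + \nu_X(xy),
$$
and the right-hand side is unchanged when $X, x, y$ are replaced by $f(X), a, b$.
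\end{proof}

For $z \ne 1$, it follows from \eqref{eq:powers} that $\theta(z, z^2)$ is $(z', z'^2)$ or $(z'^2, z')$. In the second case, that is, when $f(\{1, z, z^3\}) = \{1, z'^2, z'^3\}$, we follow Rago \cite{Ra26b} and call $z$ \evid{reversed}. We set $\eps(z) := -1$ if $z$ is reversed, and $\eps(z) := 1$ for all other $z \in H$.

\begin{lemma}\label{lem:table}
An element $x \in H$ is reversed under $f$ if and only if $x'$ is reversed under $f^{-1}$. For $x, y \in H \setminus \{1\}$ and $z := xy$, one of the following six cases holds:
$$
\begin{array}{c|ccc|c|c}
 & \eps(x) & \eps(y) & \eps(z) & \theta(x,y) & \text{relation in } K \\ \hline
1 & + & + & + & (x', y') & z' = x'y' \\
2 & - & - & - & (y', x') & z' = y'x' \\
3 & + & - & + & (z', y') & x' = z'y' \\
4 & + & - & - & (z', x') & y' = z'x' \\
5 & - & + & + & (x', z') & y' = x'z' \\
6 & - & + & - & (y', z') & x' = y'z'
\end{array}
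$$
\end{lemma}

\begin{proof}
Assume first that $x \ne y$, so that $x$, $y$, and $xy$ are distinct. By Lemma \ref{lem:theta}, there is a unique bijection $\pi$ from the vertices of a triangle of type $(x,y)$ to those of a triangle of type $\theta(x,y)$ that, for each $c \in \{x, y, xy\}$, maps the endpoints of the edge labelled $c$ to those of the edge labelled $c'$. Put $\eps_{x,y}(c) := 1$ if $\pi$ preserves the order of these two endpoints, and $\eps_{x,y}(c) := -1$ otherwise. This does not depend on the triangles chosen. We will show that $\eps_{x,y}(c) = \eps(c)$.

Consider a chain $X = \{1, r, qr, pqr\}$ with $p, q, r \ne 1$ whose six edges have distinct labels. By Lemma \ref{lem:canc}, $f(X)$ has four elements and six edges, and $g$ gives a bijection from the edges of $X$ to those of $f(X)$ through their labels. By Lemma \ref{lem:theta}, this bijection maps the edges of each triangle of $X$ to those of a triangle of $f(X)$, whose type is given by $\theta$. It is therefore induced by a bijection of the vertices: send the vertex opposite a triangle to the vertex opposite its image, and note that the endpoints of an edge are the vertices opposite the two triangles not containing it. In particular, two triangles of $X$ assign the same sign to their common edge, whence
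\begin{equation}\label{eq:tetra}
\eps_{p,q}(q) = \eps_{q,r}(q) \qquad \text{and} \qquad \eps_{p,qr}(qr) = \eps_{q,r}(qr).
\end{equation}

For $c \in \{x, xy\}$ and large $n$, the triple $(p,q,r) = (c^n, x, y)$ has six distinct labels $x$, $y$, $xy$, $c^n$, $c^nx$, $c^nxy$. So \eqref{eq:tetra} gives
\begin{equation}\label{eq:limit}
\eps_{x,y}(c) = \eps_{c^n,c}(c), \qquad \text{for all large } n.
\end{equation}
Likewise, the triple $(x, y, y^m)$ with $m$ large gives $\eps_{x,y}(y) = \eps_{y,y^m}(y)$. Applying \eqref{eq:limit} to the pair $(y, y^m)$, we see that \eqref{eq:limit} holds for $c = y$ too. Thus $\eps_{x,y}(c)$ depends only on $c$, and it can be computed from the type $(c, c^2)$. For that type, $\pi$ is order-reversing if $c$ is reversed and order-preserving otherwise. Hence $\eps_{x,y}(c) = \eps(c)$, and also $\eps(c^2) = \eps(c)$. Replacing $f$ by $f^{-1}$ replaces each $\pi$ by its inverse, which proves the first assertion.

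Now let $u \prec v \prec w$ be a triangle of type $(x,y)$. List its vertices in increasing order of their images under $\pi$. The six possible lists
$$
(u,v,w), \quad (w,v,u), \quad (v,u,w), \quad (v,w,u), \quad (u,w,v), \quad (w,u,v)
$$
give cases 1--6, respectively. Finally, if $x = y$, then $\theta(x,x) = (x',x')$ and $\eps(x^2) = \eps(x)$, so case 1 or case 2 holds.
\end{proof}

\begin{lemma}\label{lem:pseudo}
Every reversed element $a \in H$ is a pseudo-unit.
\end{lemma}

\begin{proof}
We first show that $a$ is central. Let $c \ne 1$, $x := ca$, and $X := \{1, a, xa\}$, and write $\theta(x,a) = (k,l)$. The set $X$ is a triangle of type $(x,a)$. So the $3$-element set $f(X)$ is a triangle of type $(k,l)$, that is, $f(X) = \{1, l, kl\}$. Since $a$ is reversed, we are in case 2, 3, or 4 of Lemma \ref{lem:table}, and in each of them $x' \in \{l, kl\}$. Thus $f(X) \cap f(X)x' \ne \emptyset$, and \eqref{eq:corr} shows that
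$$
X \cap Xx = \{1, a, ca^2\} \cap \{ca, aca, ca^2ca\} \ne \emptyset.
$$
As $H$ is reduced and cancellative, the only possibility is $aca = ca^2$. Hence $ac = ca$.

Now let $b \in H \setminus aH$ with $b \ne 1$. Suppose $b$ is not reversed, and define $d \in H$ by $d' = b'a'$. By Lemma \ref{lem:table} for $f^{-1}$ and the pair $(b', a')$, either $b = da \in aH$, which is excluded, or $a = db$ with $d$ reversed. Since $a$ and $d$ are then central, $b$ is a central divisor of $a$.

Suppose instead that $b$ is reversed, and hence central, and that it does not divide $a$. Choose $w := a^n$ so that $a, b, w, aw, bw$ are distinct. By Lemma \ref{lem:table}, $w$ is reversed. The set $Y := \{1, w, aw, bw\}$ has exactly five edges, with these five labels, and it has triangles of types $(a,w)$ and $(b,w)$. So $f(Y)$ has four elements, exactly five edges, with distinct labels, and triangles of types $(w', a')$ and $(w', b')$. These triangles share the edge labelled $w'$, so they are $p \prec r \prec s$ and $q \prec r \prec s$ with $p \ne q$. They account for all five edges, and thus $p$ and $q$ are both minimal in $f(Y)$. This is impossible, since $1 \in f(Y)$.
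\end{proof}

\begin{lemma}\label{lem:phi}
There is an isomorphism $\phi \colon \wh H \to \wh K$ such that $\phi(x) = (x')^{\eps(x)}$ for all $x \in H$.
\end{lemma}

\begin{proof}
If $x$ is reversed, then $x' \in V_K$ by Lemmas \ref{lem:table} and \ref{lem:pseudo}, so $x'$ is a central unit of $\wh K$. The formula therefore defines a map $\phi \colon H \to \wh K$. Each of the six relations in Lemma \ref{lem:table} says that $\phi(xy) = \phi(x)\phi(y)$, so $\phi$ is a homomorphism.

We claim that $a' \in V_K$ for every $a \in V_H$, and we may assume that $a$ is not reversed. Two elements $x$ and $y$ commute exactly when $[x][y] = [y][x]$, so $g$ preserves centrality. In particular, $a'$ is central. Take $b \in H$ with $b' \notin a'K$. If $b$ is reversed, then $b'$ is a pseudo-unit not divisible by $a'$, and so $a' \in b'K$. If $b$ is not reversed, there are two cases.
\begin{itemize}
\item If $b = ac$ for some $c \in H$, then $b' = a'\phi(c)$. So $c$ is reversed, $b$ is central, and $a' = b'c'$.
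\item If $b \notin aH$, then $b$ is central and $a = bc$ for some $c \in H$, whence $a' = b'\phi(c)$. Here $c$ is not reversed, as otherwise $b' = a'c'$. So again $a' = b'c'$.
\end{itemize}
In every case $b'$ is a central divisor of $a'$, which proves the claim.

Thus $\phi$ maps $V_H$ to central units and extends to a homomorphism $\wh H \to \wh K$. By symmetry, there is a homomorphism $\psi \colon \wh K \to \wh H$ with $\psi(x') = x^{\eps(x)}$. The composites $\psi \circ \phi$ and $\phi \circ \psi$ fix $H$ and $K$ pointwise, respectively, and so they are identity maps.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a cancellative monoid with $|H| \ne 2$, let $K$ be an arbitrary monoid, and let $f \colon \Pf(H) \to \Pf(K)$ be an isomorphism. Then $K$ is cancellative, and the following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $H$ is not reduced, then $H \cong K$. Unless $H$ is the Klein four-group, $f$ is induced by a unique isomorphism $H \to K$.
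\item If $H$ is reduced, then so is $K$, and $f = \phi_\ast$ for a unique isomorphism $\phi \colon \wh H \to \wh K$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $|H| = 1$ is trivial, so let $|H| \ge 3$. Then $K$ is cancellative by Lemma \ref{lem:canc}.

(i) If $H$ is the Klein four-group, then so is $K$, because the pullback $g$ preserves orders. Otherwise, Lemmas \ref{lem:nonreduced} and \ref{lem:finite} give $f(X) = g(X)$ for all $X$. Let $x, y \in H \setminus \{1\}$. Applying $f$ to $[x][y]$, we get
$$
\{1, x', y', (xy)'\} = \{1, x', y', x'y'\}.
$$
Neither $(xy)'$ nor $x'y'$ belongs to $\{x', y'\}$, so $(xy)' = x'y'$. Thus $g$ is an isomorphism inducing $f$. It is the only one, by the uniqueness of the pullback.

(ii) We have already seen that $K$ is reduced. Let $\chi \colon \wh H \to \wh K$ be any isomorphism and $x \in H \setminus \{1\}$. There are unique $k \in K \setminus \{1\}$ and $\delta \in \{\pm 1\}$ with $\chi(x) = k^\delta$. Then $\chi_\ast([x]) = [k]$, and $\chi_\ast(\{1, x, x^3\})$ is $\{1, k, k^3\}$ if $\delta = 1$ and $\{1, k^2, k^3\}$ if $\delta = -1$. So $\chi_\ast$ determines $\chi$ on $H$, and hence on $\wh H$. This proves uniqueness.

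For $\phi$ as in Lemma \ref{lem:phi}, the same computation shows that $\phi_\ast$ and $f$ have the same pullback and the same reversed elements. By Lemma \ref{lem:table}, they have the same map $\theta$. For each $X \in \Pf(H)$, it follows from \eqref{eq:corr} and Lemma \ref{lem:theta} that $\nu_{f(X)} = \nu_{\phi_\ast(X)}$ and $\tau_{f(X)} = \tau_{\phi_\ast(X)}$. Lemma \ref{lem:reconstruct}, applied in $K$, gives $f(X) = \phi_\ast(X)$.
\end{proof}

\begin{corollary}\label{cor:iso}
Let $H$ be a cancellative monoid and $K$ a monoid. Then $\Pf(H) \cong \Pf(K)$ if and only if $H \cong K$, or $|H| = |K| = 2$, or $H$ and $K$ are reduced cancellative monoids with isomorphic hulls.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:pullback} and \ref{thm:main} with Remark \ref{rem:hull} and Example \ref{exa}(3).
\end{proof}

Peng and Deng \cite{PD26} conjectured the second half of the next corollary for commutative $H$ with a non-trivial torsion group of units.

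\begin{corollary}\label{cor:aut}
Let $H$ be a cancellative monoid. If $H$ is reduced, then $\Aut(\Pf(H)) \cong \Aut(\wh H)$. If $H$ is neither reduced nor the Klein four-group, then every automorphism of $\Pf(H)$ is induced by one of $H$, and $\Aut(\Pf(H)) \cong \Aut(H)$.
\end{corollary}

\begin{proof}
For $|H| = 2$, both automorphism groups are trivial. Otherwise, take $K = H$ in Theorem \ref{thm:main} and recall that the constructions of Remark \ref{rem:hull} respect composition.
\end{proof}

In particular, the main theorem of \cite{TY25a} remains true when just one of the two monoids is assumed to be Puiseux.

\begin{corollary}
Let $H$ be a cancellative monoid with $|H| \ne 2$. Assume that $H$ is not reduced, or has trivial centre, or is generated by irreducible elements, or is a Puiseux monoid. Then every monoid $K$ with $\Pf(K) \cong \Pf(H)$ is isomorphic to $H$.
\end{corollary}

\begin{proof}
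By Corollary \ref{cor:iso}, we may assume that $H$ and $K$ are reduced and cancellative, with $\wh H \cong \wh K$. If $V_H = \{1\}$, then both hulls are reduced, and $H = \wh H \cong \wh K = K$. So let $a \ne 1$ be a pseudo-unit of $H$; in particular, the centre is non-trivial. An irreducible element either equals $a$ or is a central divisor of $a$, so it is a pseudo-unit by \eqref{eq:divisors}. Of any two pseudo-units one divides the other, so $H$ has at most one irreducible element. If irreducibles generate $H$, then $H \cong (\mathbb N, +)$.

It remains to consider a Puiseux monoid $H$. Each $b \in H$ lies outside $a^nH$ for large $n$, and so $b \in V_H$ by \eqref{eq:divisors}. Thus $\wh H$ is a subgroup of $\mathbb Q$, and both $H$ and $K$ are isomorphic to positive cones of total orders on it. There are only two such cones, and inversion exchanges them.
\end{proof}

Lastly, let $\mathcal P_1(H)$ denote the monoid of \emph{all} subsets of $H$ that contain $1$.

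\begin{corollary}\label{cor:large}
Let $H$ be a cancellative monoid with $|H| \ne 2$ and $K$ a monoid. Then $\mathcal P_1(H) \cong \mathcal P_1(K)$ if and only if $H \cong K$.
\end{corollary}

\begin{proof}
Let $f \colon \mathcal P_1(H) \to \mathcal P_1(K)$ be an isomorphism. We first argue as in \cite[Theorem 2.3]{TW26}. In any monoid, a set $A \ni 1$ is finite exactly when $YA = A^3$ has finitely many solutions $Y \ni 1$, because each solution lies in $A^3$, and $A^2 \setminus \{a\}$ is a solution for every $a \in A \setminus \{1\}$. So $f$ restricts to an isomorphism $\Pf(H) \to \Pf(K)$.

By Theorem \ref{thm:main}, we may assume that $H$ is reduced and non-trivial, and that this restriction is $\phi_\ast$, with $\phi$ as in Lemma \ref{lem:phi}. Suppose $a \in H$ is reversed, so that $f(\{1, a^2, a^3\}) = \{1, a', a'^3\}$. The set $X := \{1\} \cup \{a^n \colon n \ge 2\}$ satisfies $\{1, a^2, a^3\}X = X$. Hence $[a']f(X) = f(X)$ and $[a]X = X$, which is false. So no element is reversed, and the pullback is an isomorphism $H \to K$ by Lemma \ref{lem:phi}. The converse is clear.
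\end{proof}

\end{document}
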